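\documentclass[12pt]{article}
\usepackage[a4paper,margin=0.82in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\F}{\mathbb F}

\title{A Diagonal Proof of Convex-Hull Instability\\
for the $\gamma_2$-Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
For $2<p\le\infty$ and $r\ge2$, Zhang and Zhao found a set $T$ of
$2^{128r^2}$ unit vectors in $\ell_p^r(\ell_2^{2^{128r}})$ with
$\gamma_2(T)\le Cr$ and $\gamma_2(\conv T)\ge c\,r^{3/2-1/p}$, thereby
answering Talagrand's Research Problem~2.11.3 in the negative.  We give a
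shorter proof for the same set, with $c=4$.  The lower bound rests on
Cantor's diagonal argument and on the fact that a nonzero polynomial has
no more roots than its degree.  It requires no volume comparison, binomial
estimate, or union bound.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

We work with Banach spaces over $\mathbb R$ and read $1/p$ as $0$ when
$p=\infty$.  A subset of a Banach space carries the metric of the norm.

Call a sequence $(\mathcal A_n)_{n\ge0}$ of successively finer partitions
of a metric space $K$ \emph{admissible} if $\mathcal A_0=\{K\}$ and each
$\mathcal A_n$ has at most $2^{2^n}$ cells.  With $\mathcal A_n(x)$
denoting the cell that contains $x$, Talagrand's functional
\cite[Definitions~2.7.1 and~2.7.3]{Talagrand2021} is
\[
 \gamma_2(K)=\inf_{(\mathcal A_n)\text{ admissible}}\ \sup_{x\in K}\
 \sum_{n\ge0}2^{n/2}\diam\mathcal A_n(x).
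\]

In a Hilbert space, passing to the convex hull increases $\gamma_2$ by at
most a universal factor \cite[Theorem~2.11.1]{Talagrand2021}.  Talagrand
asked whether this persists in a $2$-smooth Banach space $X$, with a factor
$K_X$ depending on the space, or whether at least
$\gamma_2(\conv T)\le K_X\sqrt{\log|T|}$ for finite subsets $T$ of the unit
ball \cite[Research Problem~2.11.3]{Talagrand2021}.  Zhang and Zhao
disproved both estimates by the following theorem
\cite[Theorem~1.1]{ZhangZhao2026}, which we state with the constants
obtained here.

\begin{theorem}[Zhang--Zhao]\label{thm:main}
Let $2<p\le\infty$, let $r\ge2$ be an integer, and let $e_1,\ldots,e_D$ be
the standard basis of $\ell_2^D$, where $D=2^{128r}$.  The set
\[
 T_{p,r}=r^{-1/p}\{e_1,\ldots,e_D\}^r
\]
consists of $2^{128r^2}$ unit vectors of $Y_{p,r}=\ell_p^r(\ell_2^D)$, and
in that space
\[
 \gamma_2(T_{p,r})\le80\,r,\qquad
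 \gamma_2(\conv T_{p,r})\ge4\,r^{3/2-1/p}.
\]
\end{theorem}

A classical embedding places all these examples in one space.

\begin{corollary}[Zhang--Zhao]\label{cor:Lp}
For $2<p<\infty$, neither of the estimates proposed by Talagrand holds in
the $2$-smooth space $L^p[0,1]$.
\end{corollary}

The convex hull of $T_{p,r}$ is a product of $r$ simplices.  We take from
\cite{ZhangZhao2026} the plan of giving each simplex its own sparsity scale
and its own chaining level, and we replace both arguments that carry it
out.  Zhang and Zhao find a point lying in large cells at all these levels
by counting exceptional points of a product and taking a union bound, which
imposes a summability condition.  We choose the point one coordinate at a
time, so that the levels do not interact.  They obtain separated subsets of
the simplex from a maximal packing and binomial estimates for Hamming
balls.  We use graphs of polynomials, whose number is known exactly.

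These graphs are a standard device: they form the Reed--Solomon code
\cite{ReedSolomon1960} in the binary form of Kautz and Singleton
\cite{KautzSingleton1964}, and DeVore \cite{DeVore2007} used them as nearly
orthogonal vectors.  The order of the covering bound they yield is also
classical; see Sch\"utt \cite{Schutt1984}.  No result of these papers is
assumed below.

\section{A diagonal principle}\label{sec:diagonal}

\begin{proposition}\label{prop:diagonal}
Let $M$ be a metric space, and give $M^r$ a metric for which the coordinate
maps $\pi_i:M^r\to M$ are $1$-Lipschitz.  Let $0\le n_1<\cdots<n_r$ be
integers and let $\varepsilon_1,\ldots,\varepsilon_r>0$.  Assume that, for
each $i$, more than $2^{2^{n_i}}$ sets of diameter less than
$\varepsilon_i$ are needed to cover $M$.  Then
\[
 \gamma_2(M^r)\ge\sum_{i=1}^r2^{n_i/2}\varepsilon_i.
\]
\end{proposition}

\begin{proof}
Let $(\mathcal A_n)$ be admissible for $M^r$.  For each $i$, the sets
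$\pi_i(A)$ with $A\in\mathcal A_{n_i}$ and $\diam A<\varepsilon_i$ are too
few to cover $M$, so we can pick $x_i\in M$ outside all of them.  The point
$x=(x_1,\ldots,x_r)$ then satisfies
$\diam\mathcal A_{n_i}(x)\ge\varepsilon_i$ for every $i$, because
$x_i\in\pi_i(\mathcal A_{n_i}(x))$.  Multiply by $2^{n_i/2}$ and sum over
$i$.
\end{proof}

\section{The polynomial construction}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By its definition, $T_{p,r}$ consists of $D^r=2^{128r^2}$ unit vectors.
Let $h$ be the integer with $128r^2\le2^h<256r^2$.  Taking the trivial
partition for $n<h$ and the partition into points for $n\ge h$ gives
\[
 \gamma_2(T_{p,r})\le2\sum_{n<h}2^{n/2}\le5\cdot2^{h/2}\le80\,r.
\]

The convex hull of a Cartesian product is the product of the convex hulls,
so $\conv T_{p,r}=r^{-1/p}\Delta^r$, where
$\Delta=\conv\{e_1,\ldots,e_D\}$.  By homogeneity it remains to prove that
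$\gamma_2(\Delta^r)\ge4r^{3/2}$ in $Y_{p,r}$.

Let $\F$ be the field with $2^{64r}$ elements, and index the basis of
$\ell_2^D$ by $\F\times\F$.  Given an even $k$ with $2\le k\le|\F|$, fix a
set $E\subseteq\F$ of size $k$.  To each of the $|\F|^{k/2}=2^{32rk}$
polynomials $f$ over $\F$ of degree less than $k/2$, associate
\[
 u_f=\frac1k\sum_{t\in E}e_{(t,f(t))}\in\Delta.
\]
Two distinct such polynomials $f,g$ agree at fewer than $k/2$ points, whence
\[
 \|u_f-u_g\|_2^2
 =\frac2{k^2}\,\bigl|\{t\in E:f(t)\ne g(t)\}\bigr|>\frac1k.
\]
Thus at least $2^{32rk}$ sets of diameter less than $k^{-1/2}$ are needed
to cover $\Delta$.

Use this with $k=2^i$ for $1\le i\le r$, and let $m$ be the integer with
$16r\le2^m<32r$.  Since $32rk>2^{m+i}$, Proposition~\ref{prop:diagonal}
applies to $M=\Delta$ with $n_i=m+i$ and $\varepsilon_i=2^{-i/2}$.  It
gives
\[
 \gamma_2(\Delta^r)\ge\sum_{i=1}^r2^{(m+i)/2}\,2^{-i/2}
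 =r\,2^{m/2}\ge4\,r^{3/2}.\qedhere
\]
\end{proof}

\section{Transfer and remarks}\label{sec:consequences}

For completeness we include the passage to $L^p$, by the standard Gaussian
embedding used in \cite[Section~4]{ZhangZhao2026}.

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
The space $L^p[0,1]$ is $2$-smooth by \cite[Proposition~2.1]{Pinelis1994}.
For $1\le i\le r$, take functions $g_{i,1},\ldots,g_{i,D}$ that vanish
outside $((i-1)/r,i/r)$ and are independent standard Gaussian variables for
the uniform probability on that interval.  If
$x=(x_1,\ldots,x_r)\in Y_{p,r}$, then on the $i$th interval
$\sum_sx_i(s)g_{i,s}$ has the law of $\|x_i\|_2\,G$, with $G$ standard
Gaussian.  Therefore
\[
 \Bigl\|\sum_{i,s}x_i(s)g_{i,s}\Bigr\|_{L^p}^p
 =\frac{\mathbb E|G|^p}{r}\sum_{i=1}^r\|x_i\|_2^p,
\]
and a multiple of this linear map is an isometry of $Y_{p,r}$ into
$L^p[0,1]$.  The image $T$ of $T_{p,r}$ lies on the unit sphere.  By
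Theorem~\ref{thm:main}, both $\gamma_2(T)$ and $\sqrt{\log|T|}$ are at most
$80r$, while $\gamma_2(\conv T)/r\ge4r^{1/2-1/p}$ is unbounded in $r$.
\end{proof}

The further consequences in \cite{ZhangZhao2026}, for $\ell_p$ and for
spaces of cotype index greater than $2$, are deduced there from the
statement of Theorem~\ref{thm:main}.  Those deductions apply unchanged.

\paragraph{Dudley's sum.}
For a nonempty bounded metric space $M$, let $\delta_n(M)$ be the infimum
of those $\varepsilon>0$ for which $M$ has a cover by at most $2^{2^n}$
sets of diameter less than $\varepsilon$.  If these numbers are positive at
the chosen levels, letting $\varepsilon_i$ increase to $\delta_{n_i}(M)$ in
Proposition~\ref{prop:diagonal} gives
\[
 \gamma_2(M^r)\ge\sum_{i=1}^r2^{n_i/2}\delta_{n_i}(M).
\]
Thus any $r$ terms of Dudley's entropy sum for $M$ \cite{Dudley1967},
normally used in upper bounds, form a lower bound for $M^r$.  This explains
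the example.  The simplex is a well-known case in which Dudley's bound is
not sharp \cite[Chapter~2]{Talagrand2021}: about $\log D$ terms of its sum
each have the order $\sqrt{\log D}$ of $\gamma_2(\Delta)$ itself.  A
product of about $\log D$ simplices collects all of these terms.

\begin{thebibliography}{9}

\bibitem{DeVore2007}
R.~A. DeVore,
Deterministic constructions of compressed sensing matrices,
\emph{J. Complexity} \textbf{23} (2007), 918--925.

\bibitem{Dudley1967}
R.~M. Dudley,
The sizes of compact subsets of Hilbert space and continuity of Gaussian
processes,
\emph{J. Funct. Anal.} \textbf{1} (1967), 290--330.

\bibitem{KautzSingleton1964}
W.~H. Kautz and R.~C. Singleton,
Nonrandom binary superimposed codes,
\emph{IEEE Trans. Inform. Theory} \textbf{10} (1964), 363--377.

\bibitem{Pinelis1994}
I.~Pinelis,
Optimum bounds for the distributions of martingales in Banach spaces,
\emph{Ann. Probab.} \textbf{22} (1994), 1679--1706.

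\bibitem{ReedSolomon1960}
I.~S. Reed and G.~Solomon,
Polynomial codes over certain finite fields,
\emph{J. Soc. Indust. Appl. Math.} \textbf{8} (1960), 300--304.

\bibitem{Schutt1984}
C.~Sch\"utt,
Entropy numbers of diagonal operators between symmetric Banach spaces,
\emph{J. Approx. Theory} \textbf{40} (1984), 121--128.

\bibitem{Talagrand2021}
M.~Talagrand,
\emph{Upper and Lower Bounds for Stochastic Processes: Decomposition
Theorems}, 2nd ed., Springer, Cham, 2021.

\bibitem{ZhangZhao2026}
H.~W.~J. Zhang and C.~Zhao,
Convex-hull instability of the $\gamma_2$-functional in $L^p$,
arXiv:2609.06614, 2026.

\end{thebibliography}

\end{document}
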